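\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\rd}{{\mathrm{d}}}
\newcommand{\rw}{{\mathrm{w}}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title[Carriers of stationary statistical solutions]{Support and carriers of
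stationary statistical solutions of the three-dimensional Navier-Stokes
equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of a theorem of Foias, Rosa and Temam: every
Vishik-Fursikov stationary statistical solution of the three-dimensional
Navier-Stokes equations is supported on the weak global attractor, and it is
carried by the part of the attractor made of locally strong solutions. The two
assertions are obtained together, by counting the time intervals on which a
single weak solution dissipates much energy and then applying Fatou's lemma.
The same count gives the corresponding results in the space of trajectories.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{frt2019}, Foias, Rosa and Temam determined where the Vishik-Fursikov
stationary statistical solutions of the three-dimensional Navier-Stokes
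equations are concentrated. The purpose of this note is to derive their result
in a few lines from the textbook theory of individual solutions.

Statistical solutions give a meaning to the ensemble averages of turbulence
theory without presupposing that the equations are well posed. Foias and Prodi
\cite{foias72,foiasprodi76} work with measures on the phase space, and Vishik
and Fursikov \cite{vishikfursikov88} with measures on trajectories. The notion
considered here comes from \cite{frt2013,frt2019}. One starts from a probability
measure on Leray-Hopf weak solutions which is invariant under time translations,
and one takes the distribution $\mu$ of the velocity field at a fixed time.

The theorem in question \cite[Theorems 5.3 and 6.1]{frt2019} has two parts.
First, the support of $\mu$ lies in the weak global attractor $\Acal_\rw$.
Second, $\mu$-almost every velocity field is the value at time zero of a bounded
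weak solution on $\RR$ which is strong near time zero. This is a local form of
Prodi's conjecture, which asks for solutions that are strong at all times.

The proof in \cite{frt2019} has three stages. The measure on trajectories is
first shown to be carried by solutions with a bounded infinite past. It is then
extended to the whole time axis, by means of the Stone-Weierstrass and
Kakutani-Riesz theorems. Finally, the singular part of the attractor is
characterized by a blow-up rate, taken from \cite{frt2010}, and this is combined
with the finiteness of the mean enstrophy of $\mu$.

We replace the three stages by one count. Consider the solutions which have been
bounded for a long time and which dissipated little energy in a short, recent
time interval. They form a compact set. By the energy inequality, the time
translates of any weak solution belong to this set with frequency close to one,
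however long a past is required. Hence the set has probability close to one. As
the length of the past tends to infinity, only locally strong solutions on the
attractor remain. No measure has to be constructed, no moment of $\mu$ has to be
estimated, and the argument measures only closed sets.

The separate ingredients have a long history. Bounding the number of irregular
time intervals by the total dissipation goes back to Leray \cite{leray}; see
also \cite{scheffer,robinsonsadowski}. Flandoli and Romito
\cite{flandoliromito} used stationarity to exclude singularities of suitable
weak solutions at a given time, almost surely, and Odasso \cite{odasso} has a
related quantitative estimate for the stochastic equations. Reaching the
attractor through a decreasing sequence of sets of large measure is the usual
way to locate invariant measures (see \cite{fmrt} and
\cite[Lemma 4.7]{chekroun}), and it is also the first stage in \cite{frt2019}.
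What we add is that a long past and a small dissipation can be imposed as a
single closed condition, so that one count yields both conclusions.

Section \ref{secprelim} contains the definitions and three classical facts about
weak solutions. In Section \ref{secindividual} we introduce the compact sets
(Lemma \ref{lemlimit}) and carry out the count (Lemma \ref{lemcount}). In
Section \ref{seccarriers} we deduce the main result (Theorem \ref{thmmain}) and
its version for trajectories (Theorem \ref{thmtraj}), which contains
\cite[Theorems 5.1 and 6.2]{frt2019}. The extension to the whole time axis
\cite[Theorems 4.1 and 5.2]{frt2019}, which is no longer needed for the main
result, is recovered from it in Section \ref{secextension}. The accretion and
recurrence results of \cite{frt2019} are a separate matter and are not treated.
No statement from \cite{frt2010,frt2013,frt2019} is used in our proofs.

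\section{Preliminaries}
\label{secprelim}

\subsection{The Navier-Stokes equations and their weak solutions}

The fluid fills either a smooth bounded domain of $\RR^3$, with the no-slip
condition, or a periodic box, with zero space averages. Let $H$ and $V$ be the
usual spaces of divergence-free fields, with norms $|\bu|_{L^2}$ and
$\|\bu\|_{H^1}=|\nabla\bu|_{L^2}$ (see \cite{constantinfoias,fmrt,temam}). The
inclusions $V\subset H\subset V'$ are compact, and
$\lambda_1|\bu|_{L^2}^2\leq\|\bu\|_{H^1}^2$, where $\lambda_1$ is the first
eigenvalue of the Stokes operator $A$. The equations read
\begin{equation}
  \label{nse}
  \frac{\rd\bu}{\rd t}+\nu A\bu+B(\bu,\bu)=\bbf,
\end{equation}
where $\nu>0$, the force $\bbf\in H$ does not depend on time, and the inertial
term satisfies
$\|B(\bu,\bu)\|_{V'}\leq c|\bu|_{L^2}^{1/2}\|\bu\|_{H^1}^{3/2}$. We set
\[ R_0=\frac{|\bbf|_{L^2}}{\nu\lambda_1}, \qquad D=\lambda_1R_0^2.
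\]
We write $H_\rw$ for $H$ with its weak topology. The spaces $H$ and $H_\rw$ have
the same Borel sets.

\begin{defs}
A (Leray-Hopf) weak solution on an interval $I$ is a continuous function
$\bu:I\to H_\rw$, with $\bu\in L^\infty_\loc(I;H)\cap L^2_\loc(I;V)$ and
$\partial_t\bu\in L^{4/3}_\loc(I;V')$, which satisfies \eqref{nse} in the sense
of distributions and is such that, for almost every $t'\in I$,
\begin{equation}
  \label{energy}
  \frac12|\bu(t)|_{L^2}^2+\nu\int_{t'}^t\|\bu\|_{H^1}^2\,\rd s
  \leq\frac12|\bu(t')|_{L^2}^2+\int_{t'}^t(\bbf,\bu)_{L^2}\,\rd s,
  \quad \forall t\in I,\ t>t'.
\end{equation}
Such times $t'$ are called admissible. If $I$ contains a left end point, $\bu$
is also required to be strongly continuous in $H$ there. The solution is strong
on $J\subset I$ if it is continuous from $J$ into $V$.
\end{defs}

The first classical fact is the local existence of strong solutions, together
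with their uniqueness among the weak solutions that satisfy the energy
inequality from the initial time; see \cite[Chapter III, \S3]{temam},
\cite[Chapters 9 and 10]{constantinfoias} and \cite{serrin}.

\begin{lem}
  \label{lemlocal}
  For every $M>0$ there is a time $T(M)>0$ with the following property. If $\bu$
  is a weak solution on an interval unbounded on the right, $t'$ is admissible,
  and $\|\bu(t')\|_{H^1}\leq M$, then $\bu$ is strong on $[t',t'+T(M)]$.
\end{lem}

One may take $T(M)=c_0\nu^3(M^2+(\nu|\bbf|_{L^2})^{2/3})^{-2}$, with $c_0$
depending only on the domain. This value matters only in Remark \ref{rmkrate}.
For the other two classical facts (see, for instance,
\cite{fmrt,cheskidovfoias}) we include the proofs.

\begin{lem}
  \label{lemenergy}
  Let $\bu$ be a weak solution on an open interval $I$. If $|\bu|_{L^2}\leq R$
  on $(a,b)\subset I$, then
  \begin{equation}
    \label{budget}
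    \int_a^b\|\bu\|_{H^1}^2\,\rd s\leq\frac{R^2}{\nu}+D(b-a).
  \end{equation}
  If $I$ is unbounded on the right, then
  $\limsup_{t\to\infty}|\bu(t)|_{L^2}\leq R_0$. If $I=\RR$ and $\bu$ is bounded
  in $H$, then $|\bu|_{L^2}\leq R_0$ on $\RR$.
\end{lem}

\begin{proof}
Since $2(\bbf,\bu)_{L^2}\leq\nu\|\bu\|_{H^1}^2+\nu D$, inequality
\eqref{energy} gives
\[ |\bu(t)|_{L^2}^2+\nu\int_{t'}^t\|\bu\|_{H^1}^2\,\rd s
   \leq|\bu(t')|_{L^2}^2+\nu D(t-t').
\]
Letting $t'\downarrow a$ and $t\uparrow b$, we get \eqref{budget}. The same
inequality shows that $z=|\bu|_{L^2}^2-R_0^2$ satisfies $z'+\nu\lambda_1z\leq0$
in the sense of distributions. Thus $z(t)\leq e^{-\nu\lambda_1(t-t')}z(t')$ for
almost all $t'$ and almost all $t>t'$, and then for all $t>t'$, because $z$ is
lower semicontinuous. Now let $t\to\infty$, or $t'\to-\infty$.
\end{proof}

\subsection{Trajectory spaces}

Let $\Ccal_\loc(I,H_\rw)$ be the space of continuous functions from $I$ into
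$H_\rw$, with the topology of uniform weak convergence on compact intervals. The
evaluations $\Pi_t\bu=\bu(t)$ and the restrictions $\Pi_J\bu=\bu|_J$ are
continuous. When $I$ is unbounded on the right, so are the translations
$\sigma_s\bu=\bu(s+\cdot)$, $s\geq0$. We denote by $\Ucal_I^\sharp$ the set of
elements of $\Ccal_\loc(I,H_\rw)$ which are weak solutions on the interior
$I^\circ$, and by $\Ucal_I(R)$ the set of weak solutions on $I$ with
$|\bu|_{L^2}\leq R$ throughout.

\begin{lem}
  \label{lemcompact}
  If $I$ is open, then $\Ucal_I(R)$ is compact and metrizable. For
  $[a,b]\subset I$, the function $\bu\mapsto\int_a^b\|\bu\|_{H^1}^2\,\rd s$ is
  lower semicontinuous on it.
\end{lem}

\begin{proof}
The closed ball of radius $R$ in $H$ is weakly compact, and its weak topology is
given by the norm of $V'$. So $\Ucal_I(R)$ is metrizable. By \eqref{budget} and
\eqref{nse}, a sequence $\bu_j$ in $\Ucal_I(R)$ is bounded in $L^2_\loc(I;V)$,
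with derivatives bounded in $L^{4/3}_\loc(I;V')$. By the Arzel\`a-Ascoli
theorem, a subsequence converges to some $\bu$ in $\Ccal_\loc(I,H_\rw)$. It also
converges weakly in $L^2_\loc(I;V)$, which accounts for the lower
semicontinuity. As $|\bv|_{L^2}^2\leq\|\bv\|_{V'}\|\bv\|_{H^1}$, it converges
strongly in $L^2_\loc(I;H)$, so $\bu$ satisfies \eqref{nse}. Along a further
subsequence, almost every $t'$ is admissible for all the $\bu_j$ and satisfies
$\bu_j(t')\to\bu(t')$ in $H$. For these $t'$, inequality \eqref{energy} passes
to the limit.
\end{proof}

\subsection{The weak global attractor and its regular part}

Let $\Wcal$ be the set of weak solutions on $\RR$ which are bounded in $H$, and
let $\Wcal_\reg'$ consist of those which are strong on some neighborhood of
$t=0$. The weak global attractor \cite{foiastemam87} and its regular part
\cite{frt2010} are
\[ \Acal_\rw=\Pi_0\Wcal, \qquad \Acal_\reg'=\Pi_0\Wcal_\reg'\subset\Acal_\rw.
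\]
By Lemmas \ref{lemenergy} and \ref{lemcompact}, the set $\Wcal=\Ucal_\RR(R_0)$
is compact. Hence $\Acal_\rw$ is compact in $H_\rw$.

\subsection{Stationary statistical solutions}

A Borel probability measure is \emph{carried} by a set if that set contains a
Borel set of measure one. Image measures are written $\Pi_t\rho$,
$\sigma_s\rho$, and so on. From now on, $I$ is an interval unbounded on the
right.

\begin{defs}[\cite{frt2013,frt2019}]
  \label{defvf}
  A Vishik-Fursikov measure over $I$ is a Borel probability measure $\rho$ on
  $\Ccal_\loc(I,H_\rw)$ such that
  \begin{itemize}
    \item[(i)] $\rho$ is carried by $\Ucal_I^\sharp$;
    \item[(ii)] $t\mapsto\int|\bu(t)|_{L^2}^2\,\rd\rho(\bu)$ belongs to
      $L^\infty_\loc(I)$;
    \item[(iii)] if $I$ contains a left end point, then
      $t\mapsto\int\psi(|\bu(t)|_{L^2}^2)\,\rd\rho(\bu)$ is finite and
      continuous there, for every nonnegative increasing $C^1$ function $\psi$
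      with bounded derivative.
  \end{itemize}
  It is invariant if $\sigma_s\rho=\rho$ for all $s\geq0$. In that case the
  measure $\mu=\Pi_t\rho$ on $H$, which does not depend on $t\in I$, is called a
  Vishik-Fursikov stationary statistical solution.
\end{defs}

Of the conditions (i)--(iii), only the first will be assumed below.

\section{Translates of individual weak solutions}
\label{secindividual}

Fix $R>R_0$ and $M>0$, and put $\tau=T(M)/3$. For each integer $n\geq3$, define
\begin{equation}
  \label{defK}
  \Kcal_n=\left\{\bv\in\Ucal_{(-n\tau,\infty)}(R);\
     \int_{-2\tau}^{-\tau}\|\bv\|_{H^1}^2\,\rd s\leq\tau M^2\right\}.
\end{equation}
These sets are compact, by Lemma \ref{lemcompact}, and restriction maps
$\Kcal_{n+1}$ into $\Kcal_n$.

\begin{lem}
  \label{lemlimit}
  Let $\bv_n\in\Kcal_n$ for all $n\geq3$. Then a subsequence converges in
  $H_\rw$, at every $t\in\RR$, to some $\bw\in\Wcal$ which is strong on
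  $[-\tau,\tau]$.
\end{lem}

\begin{proof}
A diagonal subsequence converges to a function $\bw$ on $\RR$ whose restriction
to $(-n\tau,\infty)$ lies in $\Kcal_n$, for every $n$. In particular,
$\bw\in\Wcal$. By the integral bound in \eqref{defK}, we have
$\|\bw(t')\|_{H^1}\leq M$ on a subset of $(-2\tau,-\tau)$ of positive measure,
and thus at some admissible $t'$ in that interval. By Lemma \ref{lemlocal},
$\bw$ is strong on $[t',t'+3\tau]\supset[-\tau,\tau]$.
\end{proof}

\begin{lem}
  \label{lemcount}
  Let $\bu$ be a weak solution on $(0,\infty)$ and let $n\geq3$. Call an integer
  $k\geq n$ good if $\bu(k\tau+\cdot)$, restricted to $(-n\tau,\infty)$, belongs
  to $\Kcal_n$. Then
  \[ \liminf_{N\to\infty}\frac1N\,\#\{k\leq N;\ k\text{ is good}\}
     \geq1-\frac{D}{M^2}.
  \]
\end{lem}

\begin{proof}
By Lemma \ref{lemenergy}, there is an integer $m\geq1$ such that
$|\bu|_{L^2}\leq R$ on $(m\tau,\infty)$. If $k\geq m+n$ is not good, we must
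therefore have
\[ \int_{(k-2)\tau}^{(k-1)\tau}\|\bu\|_{H^1}^2\,\rd s>\tau M^2.
\]
For $m+n\leq k\leq N$, these intervals of integration do not overlap, and they
lie in $(m\tau,N\tau)$. By \eqref{budget}, the number of $k\leq N$ which are not
good is at most
\[ m+n+\frac{1}{\tau M^2}\left(\frac{R^2}{\nu}+DN\tau\right).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

What matters is that the bound $1-D/M^2$ depends neither on $\bu$ nor on $n$.

\section{Support and local regularity of carriers}
\label{seccarriers}

\subsection{Measures on the phase space}

We can now prove the main result.

\begin{thm}
  \label{thmmain}
  Let $\mu$ be a Vishik-Fursikov stationary statistical solution. More
  generally, suppose that $\mu=\Pi_t\rho$ for all $t\in I$, where $\rho$ is a
  Borel probability measure carried by $\Ucal_I^\sharp$. Then $\mu$ is carried
  by $\Acal_\reg'$, and $\supp\mu\subset\Acal_\rw$.
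\end{thm}

\begin{proof}
Shifting the origin of time, we assume that $0\in I$. The sets
$K_n=\Pi_0\Kcal_n$ are compact in $H_\rw$ and decrease with $n$. Since
$\bu(k\tau)$ has distribution $\mu$ for every $k\geq1$,
\[ \mu(K_n)=\int\frac1N\,\#\{1\leq k\leq N;\ \bu(k\tau)\in K_n\}\,\rd\rho(\bu),
   \qquad\forall N\geq1.
\]
If $k$ is good for $\bu$, then $\bu(k\tau)\in K_n$. So Fatou's lemma and Lemma
\ref{lemcount} give $\mu(K_n)\geq1-D/M^2$, and the intersection
$K=\bigcap_nK_n$ satisfies
\[ \mu(K)\geq1-\frac{D}{M^2}.
\]
Given $\bu_0\in K$, choose $\bv_n\in\Kcal_n$ with $\bv_n(0)=\bu_0$. Lemma
\ref{lemlimit} provides $\bw\in\Wcal_\reg'$ with $\bw(0)=\bu_0$. Hence
$K\subset\Acal_\reg'$. As $M$ is arbitrary, $\mu$ is carried by $\Acal_\reg'$.
The set $\Acal_\rw$ contains $\Acal_\reg'$ and is closed, both weakly and
strongly, so it contains the support of $\mu$ in either topology.
\end{proof}

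\subsection{Measures on trajectories}

If the whole measure $\rho$ is invariant, the same count applies to whole
trajectories.

\begin{thm}
  \label{thmtraj}
  Let $\rho$ be an invariant Borel probability measure carried by
  $\Ucal_I^\sharp$, and let $t_0\in I$. Then $\rho$-almost every $\bu$ is the
  restriction to $I$ of some $\bw\in\Wcal$ which is strong on a neighborhood of
  $t_0$. In particular:
  \begin{itemize}
    \item[(a)] $\rho$ is a regular measure, supported in the compact metrizable
      set $\Pi_I\Wcal$;
    \item[(b)] $\rho$ is carried by the elements of $\Pi_I\Wcal$ which are weak
      solutions on all of $I$;
    \item[(c)] if $I=\RR$, then $\rho$ is carried by $\Wcal_\reg'$.
  \end{itemize}
\end{thm}

\begin{proof}
We may assume that $t_0=0$. Let $I_n=I\cap(-n\tau,\infty)$ and
\[ \Fcal_n=\{\bu\in\Ccal_\loc(I,H_\rw);\ \Pi_{I_n}\bu\in\Pi_{I_n}\Kcal_n\}.
\]
These sets are closed, since $\Pi_{I_n}\Kcal_n$ is compact, and they decrease
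with $n$. By invariance,
\[ \rho(\Fcal_n)=\int\frac1N\,\#\{1\leq k\leq N;\ \sigma_{k\tau}\bu\in\Fcal_n\}
   \,\rd\rho(\bu), \qquad\forall N\geq1.
\]
If $k$ is good for $\bu$, then $\sigma_{k\tau}\bu\in\Fcal_n$. Fatou's lemma and
Lemma \ref{lemcount} give $\rho(\bigcap_n\Fcal_n)\geq1-D/M^2$. By Lemma
\ref{lemlimit}, each $\bu\in\bigcap_n\Fcal_n$ agrees on $I$ with some
$\bw\in\Wcal$ which is strong on $[-\tau,\tau]$. Letting $M\to\infty$ proves the
first assertion.

Statement (a) follows because finite Borel measures on a compact metric space
are regular. In (b), the only issue is the strong continuity at a left end point
belonging to $I$, and we take $t_0$ to be that point. Statement (c) is the case
$I=\RR$, $t_0=0$.
\end{proof}

\begin{rmk}
  \label{rmkrate}
  The proof is quantitative. For $I=\RR$, almost every trajectory outside a set
  of measure at most $D/M^2$ is strong on $[-\tau,\tau]$. With the value of
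  $T(M)$ given after Lemma \ref{lemlocal}, this bound equals
  \[ \frac{D}{(c_0\nu^3/(3\tau))^{1/2}-(\nu|\bbf|_{L^2})^{2/3}}=O(\tau^{1/2}),
     \qquad\tau\to0.
  \]
  This is the rate in \cite[Theorem 6.3]{frt2019}. We have not tried to match
  the constants given there.
\end{rmk}

\section{Extension to the whole time axis}
\label{secextension}

We end with a consequence of Theorems \ref{thmmain} and \ref{thmtraj}. We use
the Markov-Kakutani theorem \cite[Theorem V.10.6]{dunfordschwartz}: a commuting
family of continuous affine maps of a nonempty compact convex set into itself
has a common fixed point. Sets of measures are given the weak-star topology.

\begin{cor}
  Let $\rho$ and $\mu$ be as in Theorem \ref{thmmain}. Then there is an
  invariant Borel probability measure $\tilde\rho$ on $\Wcal$ with
  $\Pi_t\tilde\rho=\mu$ for all $t\in\RR$. If $\rho$ is invariant, then
  $\tilde\rho$ can be chosen so that $\Pi_I\tilde\rho=\rho$.
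\end{cor}

\begin{proof}
Suppose first that $\rho$ is invariant. The images under $\Pi_I$ of the
probability measures on $\Wcal$ form a compact convex set. This set contains
every Dirac mass on $\Pi_I\Wcal$, and hence every probability measure on
$\Pi_I\Wcal$. By Theorem \ref{thmtraj}, it contains $\rho$. Thus the probability
measures $\tilde\rho$ on $\Wcal$ with $\Pi_I\tilde\rho=\rho$ form a nonempty
compact convex set. Each $\sigma_s$ maps this set into itself, and we take a
common fixed point.

In general, Theorem \ref{thmmain} shows that $\rho$-almost every $\bu$ satisfies
$|\bu(t)|_{L^2}\leq R_0$ for all rational $t\in I$, and so for all $t\in I$ by
weak continuity. Consider the probability measures $\rho'$ on the compact space
$\Ucal_{I^\circ}(R_0)$ such that $\Pi_t\rho'=\mu$ for all $t\in I^\circ$. They
form a compact convex set, which contains $\Pi_{I^\circ}\rho$ and is mapped into
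itself by each $\sigma_s$. Take a common fixed point and apply the first case to
it.
\end{proof}

\begin{rmk}
  For any interval $J$ unbounded on the right, $\Pi_J\tilde\rho$ is an invariant
  Vishik-Fursikov measure over $J$. Indeed, conditions (i) and (ii) of
  Definition \ref{defvf} are clear, and (iii) follows from Theorem
  \ref{thmtraj} and dominated convergence. So the measures $\mu$ allowed in
  Theorem \ref{thmmain} are exactly the Vishik-Fursikov stationary statistical
  solutions.
\end{rmk}

\end{document}
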